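\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\u{{\boldsymbol u}}
\def\v{{\boldsymbol v}}
\def\g{{\boldsymbol g}}
\def\h{{\boldsymbol h}}
\def\n{{\boldsymbol n}}
\def\p{{\boldsymbol p}}
\def\HH{{\boldsymbol H}}
\def\VV{{\boldsymbol V}}
\def\H{{\rm H}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\ddt{\frac{\d}{\d t}}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\LL{\mathcal L}
\def\l{\langle}
\def\r{\rangle}

\begin{document}

\title[The inviscid limit of the Cahn-Hilliard-Brinkman system]
{On the vanishing viscosity limit of the Cahn-Hilliard-Brinkman system}
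\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn-Hilliard-Brinkman (CHB) system with no-slip boundary condition as the viscosity $\nu$ tends to zero. For $H^2$ data we prove that the phase field converges to the Cahn-Hilliard-Hele-Shaw (CHHS) solution in $\C([0,T];H^2)$ at the rate $\nu^{1/2}$, and that the velocity converges in $L^2$ at the rate $\nu^{1/4}$. We identify the leading term of both errors and deduce that both rates are attained for an open dense set of data. In dimension two the result holds for every $T$, and it extends to finite energy data. In dimension three it holds as long as the CHHS solution is strong, and we show that this range is exact. Finally, the phase field estimate is uniform in time if the CHHS solution tends to a strictly stable equilibrium, while an example shows that uniform convergence fails in general.
\end{abstract}

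\maketitle

\section{Introduction}

\noindent
Brinkman's law describes a flow in a porous medium by adding a viscous term to Darcy's law. For a mixture of two incompressible fluids in a bounded domain $\Omega\subset\R^d$, $d=2,3$, it is coupled with a convective Cahn-Hilliard equation. With mobility, interface thickness and surface tension set equal to one, the phase field $\phi$ and the velocity $\u$ solve
\begin{align}
\label{B1}
&\partial_t\phi+\u\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi),\\
\label{B2}
&-\nu\Delta\u+\eta\u=-\nabla p-\phi\nabla\mu,\qquad \nabla\cdot\u=0,
\end{align}
in $\Omega\times(0,T)$. Here $\eta>0$ is fixed and $f$ is the derivative of a double well potential. This is the Cahn-Hilliard-Brinkman (CHB) system if $\nu>0$, and the Cahn-Hilliard-Hele-Shaw (CHHS) system if $\nu=0$. Denoting by $\n$ the outward normal, we prescribe $\phi(0)$ and, on $\partial\Omega$,
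\begin{equation}
\label{BC}
\partial_\n\phi=\partial_\n\mu=0,\qquad \u=\mathbf 0\ \text{ if }\nu>0,\qquad \u\cdot\n=0\ \text{ if }\nu=0.
\end{equation}

Strong solutions to the CHHS system with $H^2$ data were constructed in \cite{LTZ}, globally if $d=2$ and locally if $d=3$. Weak solutions are unique if $d=2$ (see \cite{Gi}). Global regularity for large data in dimension three is an open problem (see \cite{GOW}).

The limit $\nu\to0$ was analyzed by Bosia, Conti and Grasselli \cite{BCG}. For $d=2$ and data bounded in $H^2$, their main theorem compares the CHB solution $(\phi_\nu,\u_\nu)$ with the CHHS solution $(\phi,\u)$ through the estimate
\begin{equation}
\label{old}
\|\phi_\nu(t)-\phi(t)\|_{H^1}^2+\int_0^t\|\u_\nu-\u\|_{L^2}^2\,\d s\leq C\|\phi_\nu(0)-\phi(0)\|_{H^1}^2+C\nu^{1/2}.
\end{equation}
They leave convergence in $H^2$ open. Della Porta and Grasselli \cite{DG} later observed that the proof of \eqref{old} treats $\u$ as if it vanished on $\partial\Omega$. Their correction replaces $\nu^{1/2}$ by $\nu^{1/4-\eps}$. To our knowledge the resulting rate $\nu^{1/8-\eps}$ for the two norms is the best available. Darcy limits without a rate for related models can be found in \cite{EG,KS}. The boundary layer of Brinkman's law was studied, for a convection problem, in \cite{KTW}.

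Our goal is to determine the exact rates and the range in which they hold. We first prove that
$$\|\phi_\nu-\phi\|_{\C([0,T];H^2)}\leq C\nu^{1/2},\qquad \|\u_\nu-\u\|_{L^2(0,T;L^2)}\leq C\nu^{1/4}$$
for equal data and $d=2,3$, whenever $\phi$ is a strong solution on $[0,T]$. We also allow different data, and in particular we obtain \eqref{old} as originally stated. Then we compute the leading term of each error. Both leading terms are nonzero unless $\u$ vanishes on $\partial\Omega\times(0,T)$, which happens only for a nowhere dense set of data.

In the second part we examine the hypotheses. If $d=2$, the rate $\nu^{1/2}$ persists for $H^1$ data. If $d=3$, convergence in $H^1$ at any rate $o(\nu^{1/4})$ on $[0,T]$ forces the limit to be a strong solution. Thus the three-dimensional estimate holds for all $T$ if and only if the CHHS solution is globally regular. We do not decide whether this is always the case. Lastly, we give a stability condition under which $T=\infty$ is allowed, and a counterexample without it.

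The phase field converges faster than the velocity for the following reason. The velocity error is concentrated in a layer of width $\nu^{1/2}$. It enters \eqref{B1} only when paired with a divergence-free field of class $H^1$, and this pairing is of the order of the volume of the layer. We combine this observation with a classical exponential corrector (cf.\ \cite{KTW}) and with time-weighted norms in the manner of \cite{FK}. The three-dimensional converse is modeled on Bernstein's inverse theorems of approximation theory. For blow-up criteria of a different kind based on a regularized model, see \cite{LT}.

Section~\ref{S2} contains the statements. The basic estimates, including those on the boundary layer, are in Section~\ref{S3}, and Section~\ref{S4} provides a well-posedness theory uniform in $\nu$. The rates and their optimality are proved in Section~\ref{S5}. Sections~\ref{S6} and~\ref{S7} deal with dimensions two and three, respectively, and Section~\ref{S8} with large times.

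\section{Preliminaries and main results}\label{S2}

\subsection*{Assumptions on $F$ and $f$}
As for \eqref{old} in \cite{BCG}, we take $f\in\C^1(\R)$ and $F(s)=\int_0^sf$ such that
\begin{equation}
\label{F}
F(s)\geq-c,\qquad |f'(s)-f'(t)|\leq c|s-t|(1+|s|+|t|),\qquad\forall s,t\in\R.
\end{equation}
The model case is $F(s)=(s^2-1)^2-1$.

\subsection*{Functional spaces}
The bounded connected domain $\Omega$ is smooth, or is a convex polygon or polyhedron. We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the product and the norm of $\H=L^2(\Omega)$, and $\l z\r$ for the mean of $z$. Let $B=-\Delta$ with Neumann boundary condition. It has eigenvalues $0=\lambda_0<\lambda_1\leq\dots$ and orthonormal eigenfunctions $e_j$. For $s\in\R$ we set
$$|z|_s^2=\sum_{j\geq1}\lambda_j^s\l z,e_j\r^2,\qquad \|z\|_s^2=\l z,e_0\r^2+|z|_s^2,$$
and we call $\H^s$ the space normed by $\|\cdot\|_s$. Then $\H^1=H^1(\Omega)$ and $\H^2=\{z\in H^2(\Omega):\partial_\n z=0\}$, with equivalent norms (see \cite{Gr}). The seminorms $|\cdot|_s$ satisfy the usual interpolation inequalities.

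Let $\HH$ be the space of divergence-free $L^2$ fields with zero normal trace, let $\VV=\HH\cap H^1_0(\Omega)^d$, and let $P$ be the orthogonal projection onto $\HH$.

\subsection*{Notation}
Throughout, $\nu\in[0,1]$, and
$$\delta=\sqrt{\nu/\eta},\qquad \rho(x)={\rm dist}(x,\partial\Omega),\qquad S(t)=\e^{-tB^2}.$$
Constants $c$ depend only on $\Omega$, $\eta$ and $f$. Constants $C$ may also depend on $T$ and on the bounds assumed in the statement at hand. Unless we say otherwise, neither depends on $\nu$.

\subsection{Statement of the main results}

\begin{definition}
A \emph{weak solution} to \eqref{B1}-\eqref{BC} on $[0,T]$ is a pair
$$\phi\in\C_{\rm w}([0,T];\H^1)\cap L^2(0,T;\H^3)\cap W^{1,1}(0,T;\H^{-1}),\qquad \u\in L^2(0,T;\HH),$$
with $\u\in L^2(0,T;\VV)$ if $\nu>0$, such that, for almost every $t$ and with $\mu=B\phi+f(\phi)$,
\begin{align*}
&\l\partial_t\phi,w\r+\l\u\cdot\nabla\phi,w\r+\l\nabla\mu,\nabla w\r=0,&&\forall w\in\H^1,\\
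&\nu\l\nabla\u,\nabla\v\r+\eta\l\u,\v\r=\l\mu\nabla\phi,\v\r,&&\forall\v\in\VV.
\end{align*}
The term containing $\nu$ is omitted if $\nu=0$. The solution is \emph{strong} if $\phi\in\C([0,T];\H^2)\cap L^2(0,T;\H^4)\cap H^1(0,T;\H)$.
\end{definition}

Every solution conserves $\l\phi\r$. The next statement is essentially known (see \cite{BCG,Gi,LTZ}). We prove it again because we need bounds independent of $\nu$ on all the above domains.

\begin{proposition}\label{p:wp}
Every datum in $\H^2$ generates a unique maximal strong solution. It is global if $d=2$ or $\nu>0$, and if it is not global then its $\H^2$-norm blows up. If $d=2$, every datum in $\H^1$ generates a unique global weak solution.
\end{proposition}

We denote by $(\phi_\nu,\u_\nu)$ the solution with viscosity $\nu$ and datum $\phi_0^\nu$, and by $(\phi,\u)$ the CHHS solution with datum $\phi_0$. If $\phi_0\in\H^2$, we let $T^*=T^*(\phi_0)$ be the lifespan of the strong solution $\phi$. Our main result is the following.

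\begin{theorem}\label{t:rate}
Let $d=2,3$, let $\|\phi_0\|_2,\|\phi_0^\nu\|_2\leq R$ and let $T<T^*$. If $d=3$, assume also that $\sup_{[0,T]}\|\phi\|_2\leq R$ and $\|\phi_0^\nu-\phi_0\|_1+\nu^{1/2}\leq\eps$, for a suitable $\eps=\eps(R,T)>0$. Then $\phi_\nu$ is a strong solution on $[0,T]$ and, with $C=C(R,T)$,
\begin{align}
\label{rate}
\sup_{t\in[0,T]}\|\phi_\nu(t)-\phi(t)\|_k&\leq C\big(\|\phi_0^\nu-\phi_0\|_k+\nu^{1/2}\big),\qquad k=1,2,\\
\label{rateu}
\|\u_\nu-\u\|_{L^2(0,T;\HH)}&\leq C\big(\|\phi_0^\nu-\phi_0\|_1+\nu^{1/4}\big).
\end{align}
\end{theorem}

The value $\nu=0$ is allowed, so the CHHS flow is locally Lipschitz on $\H^2$.

To describe the leading term of the error, we linearize the CHHS system at $(\phi,\u)$ and add a boundary source. That is, we look for $\psi$ with $\psi(0)=0$ such that, for all $w\in\H^1$,
\begin{equation}
\label{lin}
\begin{aligned}
&\l\partial_t\psi+\u\cdot\nabla\psi+\v\cdot\nabla\phi,w\r+\l\nabla\xi,\nabla w\r=\int_{\partial\Omega}\u\cdot P(w\nabla\phi)\,\d\sigma,\\
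&\xi=B\psi+f'(\phi)\psi,\qquad \eta\v=P(\xi\nabla\phi+\mu\nabla\psi).
\end{aligned}
\end{equation}
This problem has a unique mild solution (see Section~\ref{SS:exp}).

\begin{theorem}\label{t:exp}
Let $d=2,3$, $\phi_0^\nu=\phi_0\in\H^2$ and $0<T<T^*$. Set
$$\Gamma_T(\phi_0)=\int_0^T\!\!\int_{\partial\Omega}|\u|^2\,\d\sigma\,\d t.$$
\begin{enumerate}
\item[(i)] As $\nu\to0$, $\delta^{-1}(\phi_\nu(t)-\phi(t))\to\psi(t)$ in $\H^2$ for every $t\in(0,T]$.
\item[(ii)] As $\nu\to0$, $\u_\nu=(1-\e^{-\rho/\delta})\u+o(\delta^{1/2})$ in $L^2(\Omega\times(0,T))$, and
$$\delta^{-1}\int_0^T\|\u_\nu-\u\|^2\,\d t\to\tfrac12\Gamma_T(\phi_0).$$
\item[(iii)] We have $\psi\equiv0$ on $(0,T]$ if and only if $\Gamma_T(\phi_0)=0$. The data with $\Gamma_T>0$ form an open dense subset of the open set $\{\phi_0\in\H^2:T^*(\phi_0)>T\}$.
\end{enumerate}
\end{theorem}

Hence, in every domain, neither power of $\nu$ in Theorem~\ref{t:rate} can be improved, even if the phase field error is measured in $L^2$.

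In dimension two, finite energy is enough.

\begin{theorem}\label{t:2d}
Let $d=2$, $\|\phi_0\|_1,\|\phi_0^\nu\|_1\leq R$ and $0<\tau<T$. Then
\begin{align}
\label{rate0}
\sup_{t\in[0,T]}\|\phi_\nu-\phi\|+\|\phi_\nu-\phi\|_{L^2(0,T;\H^2)}&\leq C(R,T)\big(\|\phi_0^\nu-\phi_0\|+\nu^{1/2}\big),\\
\label{ratetau}
\sup_{t\in[\tau,T]}\|\phi_\nu-\phi\|_2&\leq C(R,T,\tau)\big(\|\phi_0^\nu-\phi_0\|+\nu^{1/2}\big).
\end{align}
If $\phi_0^\nu\to\phi_0$ in $\H^1$ as $\nu\to0$, then $\phi_\nu\to\phi$ in $\C([0,T];\H^1)$ and $\u_\nu\to\u$ in $L^2(0,T;\HH)$.
\end{theorem}

In dimension three, the restriction $T<T^*$ is necessary.

\begin{theorem}\label{t:3d}
Let $d=3$ and $\phi_0^\nu=\phi_0\in\H^2$. There is $c_*=c_*(\Omega,\eta,f)>0$ such that, if $T^*<\infty$, then
$$\limsup_{\nu\to0}\ \nu^{-1/4}\sup_{t<T^*}\|\phi_\nu(t)-\phi(t)\|_1\geq c_*.$$
Consequently, for every $T>0$ the following are equivalent:
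\begin{enumerate}
\item[(a)] $T<T^*$;
\item[(b)] $\phi_\nu$ converges in $\C([0,T];\H^1)$ at the rate $O(\nu^{1/2})$;
\item[(c)] $\phi_\nu$ converges in $\C([0,T];\H^1)$ at the rate $o(\nu^{1/4})$.
\end{enumerate}
\end{theorem}

The last result concerns $T=\infty$. We call $\phi^\star\in\H^2$ a \emph{strictly stable equilibrium} if $B\phi^\star+f(\phi^\star)$ is constant and, for some $\alpha>0$,
\begin{equation}
\label{stable}
|w|_1^2+\l f'(\phi^\star)w,w\r\geq\alpha|w|_1^2,\qquad\forall w\in\H^1\text{ with }\l w\r=0.
\end{equation}

\begin{theorem}\label{t:long}
{\rm(i)} Let $d=2,3$ and $\phi_0\in\H^2$. Assume that $T^*=\infty$ and that $\phi(t)$ tends in $\H^2$ to a strictly stable equilibrium. If $\l\phi_0^\nu\r=\l\phi_0\r$ and $\|\phi_0^\nu-\phi_0\|_2+\nu^{1/2}$ is small enough, then
$$\sup_{t\geq0}\|\phi_\nu(t)-\phi(t)\|_2\leq C(\phi_0)\big(\|\phi_0^\nu-\phi_0\|_2+\nu^{1/2}\big).$$

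{\rm(ii)} Let $\Omega=(0,\pi)^2$, $f(s)=4s^3-4s$, $m=\sqrt{5/24}$ and
$$\phi_0^\nu=\phi_0=m+\eps(\cos3x_1+\cos2x_2).$$
If $\eps>0$ is small enough, then $\sup_{t\geq0}\|\phi_\nu(t)-\phi(t)\|>\eps$ for all sufficiently small $\nu>0$.
\end{theorem}

\subsection{Basic inequalities}
Besides the Sobolev, Ladyzhenskaya and Agmon inequalities, we use the following standard facts.

\smallskip\noindent
(A) For $w\in H^1(\Omega)$, $\|w\|_{L^2(\partial\Omega)}^2\leq c\|w\|\|w\|_{H^1}$ (see \cite{Gr}).

\smallskip\noindent
(B) If $\g\in\HH$ and ${\rm curl}\,\g\in L^2$, then $\|\g\|_{H^1}\leq c(\|{\rm curl}\,\g\|+\|\g\|)$. This holds in smooth and in convex domains (see \cite[Chapter I]{GR}).

\smallskip\noindent
(C) In a bounded Lipschitz domain there is a linear operator $\mathcal R$, defined on the functions $r\in\H$ of zero mean and with values in $H^1_0(\Omega)^d$, such that $\nabla\cdot\mathcal Rr=r$, $\|\mathcal Rr\|_{H^1}\leq c\|r\|$ and $\|\mathcal Rr\|\leq c|r|_{-1}$ (Bogovski\u\i's operator, see \cite[Section III.3]{Ga} and \cite{GHH}).

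\smallskip\noindent
(D) If $\Omega$ is convex, then $|\nabla\e^{-tB}w|\leq\e^{-tB}|\nabla w|$ pointwise, for $w\in\H^1$ (see \cite{WY}). Moreover, $\|\e^{-tB}w\|_{L^\infty}\leq ct^{-d/4}\|w\|$ for $t\leq1$.

\smallskip
We also need a Gronwall lemma for the kernel
$$k(t,s)=(t-s)^{-5/8}s^{-1/4}+(t-s)^{-7/8},\qquad \int_0^tk(t,s)\,\d s=ct^{1/8}.$$

\begin{lemma}\label{l:gr}
Let $a\geq0$ be bounded and measurable on $(0,T]$, and assume that $a(t)\leq b+K\int_0^tk(t,s)a(s)\,\d s$. Then $a\leq C(K,T)b$.
\end{lemma}

\begin{proof}
Since $\e^{-x}\leq x^{-1/16}$, we have
\begin{equation}
\label{weight}
\int_0^tk(t,s)\e^{-\lambda(t-s)}\,\d s\leq c(T/\lambda)^{1/16}.
\end{equation}
For large $\lambda$ this gives $\sup\e^{-\lambda t}a(t)\leq2b$.
\end{proof}

\section{Basic estimates}\label{S3}

\subsection{The nonlinear terms}

\begin{lemma}
For $z\in\H^3$ and $w\in\H^1$,
\begin{gather}
\label{agmon}
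\|\nabla z\|_{L^\infty}^2\leq c|z|_{d-1}|z|_3\leq c|z|_2|z|_3,\\
\label{curl}
\|P(w\nabla z)\|\leq|w|_0\|\nabla z\|_{L^\infty},\qquad \|P(w\nabla z)\|_{H^1}\leq c|w|_1\|\nabla z\|_{L^\infty}.
\end{gather}
\end{lemma}

\begin{proof}
If $\Omega$ is smooth, \eqref{agmon} is Agmon's inequality for $\nabla z$. If $\Omega$ is convex, (D) and the exponential decay of $|\e^{-tB}w|_1$ give $\|\nabla\e^{-tB}w\|_{L^\infty}\leq ct^{-d/4}|w|_1$ for all $t>0$. Writing $z-\l z\r=\int_0^\infty B\e^{-tB}z\,\d t$, we get
$$\|\nabla z\|_{L^\infty}\leq c\int_0^\infty t^{-d/4}\min\big\{|z|_3,\,t^{d/2-2}|z|_{d-1}\big\}\,\d t\leq c\big(|z|_{d-1}|z|_3\big)^{1/2}.$$
In \eqref{curl} we may assume $\l w\r=0$, because $P\nabla z=0$. Since ${\rm curl}\,P(w\nabla z)=\nabla w\times\nabla z$, the claim follows from (B).
\end{proof}

For $\nu>0$ and $\g\in\HH$, let $J_\nu\g\in\VV$ solve
$$\delta^2\l\nabla J_\nu\g,\nabla\v\r+\l J_\nu\g,\v\r=\l\g,\v\r,\qquad\forall\v\in\VV,$$
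and let $J_0$ be the identity. Each $J_\nu$ is a self-adjoint contraction on $\HH$. Put
$$U(z)=\eta^{-1}P(Bz\nabla z),\qquad N_\nu(z)=J_\nu U(z)\cdot\nabla z.$$
As $f(\phi)\nabla\phi$ is a gradient, the system reduces to $\u=J_\nu U(\phi)$ and
\begin{equation}
\label{eq}
\partial_t\phi+B^2\phi+Bf(\phi)+N_\nu(\phi)=0.
\end{equation}
The map $N_\nu$ is the diagonal of a trilinear map whose values have zero mean and satisfy
\begin{equation}
\label{tri}
\|\eta^{-1}J_\nu P(Bz_1\nabla z_2)\cdot\nabla z_3\|\leq c|z_1|_2\|\nabla z_2\|_{L^\infty}\|\nabla z_3\|_{L^\infty}.
\end{equation}
If $\nu>0$, then $\v=J_\nu U(z)$ also satisfies
$$\nu^{1/2}\|\v\|_{L^3}^2\leq c\nu^{1/2}\|\v\|\|\nabla\v\|\leq c\big(\nu\|\nabla\v\|^2+\eta\|\v\|^2\big)\leq c|z|_2\|\nabla z\|_{L^6}\|\v\|_{L^3}.$$
Using $\|\nabla z\|_{L^6}\leq c|z|_2$ and \eqref{agmon}, we conclude that
\begin{equation}
\label{N}
\|N_\nu(z)\|\leq c\min\big\{|z|_{d-1}|z|_2|z|_3,\ \nu^{-1/2}|z|_2^3\big\}.
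\end{equation}
Finally, \eqref{F} and the embedding $\H^2\subset L^\infty\cap W^{1,4}$ show that $f$ maps $\H^2$ into itself and that, for $k=0,1$,
\begin{equation}
\label{f}
\begin{aligned}
\|f(z_1)-f(z_2)\|_k&\leq c(1+\|z_1\|_2^2+\|z_2\|_2^2)\|z_1-z_2\|_k,\\
\|f'(z_1)z\|_k&\leq c(1+\|z_1\|_2^2)\|z\|_k,\\
\|Bf(z)\|&\leq c(1+\|z\|_2^2)|z|_2.
\end{aligned}
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{l:en}
A strong solution on $[0,T]$ with $\|\phi(0)\|_1\leq R$ satisfies
\begin{equation}
\label{en}
\sup_{[0,T]}\|\phi\|_1^2+\int_0^T\big(|\phi|_3^2+\nu\|\nabla\u\|^2+\|\u\|^2\big)\,\d t\leq C(R,T).
\end{equation}
If $d=2$, then $\sup_{[0,T]}\|\phi\|_2\leq C(R,T)\|\phi(0)\|_2$. The same holds if $d=3$ and $\nu>0$, with a constant depending on $\nu$.
\end{lemma}

\begin{proof}
Testing by $\mu$ and $\u$ gives the energy identity
$$\ddt\Big(\frac12|\phi|_1^2+\int_\Omega F(\phi)\Big)+|\mu|_1^2+\nu\|\nabla\u\|^2+\eta\|\u\|^2=0.$$
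It bounds $\|\phi\|_1$, and hence
$$|\phi|_3\leq|\mu|_1+\|f'(\phi)\|_{L^3}\|\nabla\phi\|_{L^6}\leq|\mu|_1+C|\phi|_3^{1/2}.$$
This proves \eqref{en}. Testing \eqref{eq} by $B^2\phi$ gives
\begin{equation}
\label{H2}
\frac12\ddt|\phi|_2^2+|\phi|_4^2\leq\big(\|N_\nu(\phi)\|+\|Bf(\phi)\|\big)|\phi|_4.
\end{equation}
Now $|\phi|_2^2\leq C|\phi|_3$. By \eqref{N} and \eqref{f}, the sum in parentheses is at most $C(1+|\phi|_3)|\phi|_2$, where $C$ depends on $\nu$ only if $d=3$. We conclude by Gronwall's lemma and \eqref{en}.
\end{proof}

\subsection{The boundary layer}
For $\nu>0$ consider the symmetric form $q_\nu(\g,\h)=\l\g-J_\nu\g,\h\r$ on $\HH$, and set $\theta=\e^{-\rho/\delta}$.

\begin{lemma}\label{l:bl}
For $\g,\h\in\HH\cap H^1(\Omega)^d$,
\begin{equation}
\label{q}
\|\g-J_\nu\g\|^2\leq q_\nu(\g,\g)\leq c\delta\|\g\|\|\g\|_{H^1}.
\end{equation}
Moreover, as $\nu\to0$,
\begin{gather}
\label{qlim}
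\delta^{-1}q_\nu(\g,\h)\to\int_{\partial\Omega}\g\cdot\h\,\d\sigma,\\
\label{prof}
\|J_\nu\g-(1-\theta)\g\|=o(\delta^{1/2}),\qquad \delta^{-1}\|\theta\g\|^2\to\frac12\int_{\partial\Omega}|\g|^2\,\d\sigma.
\end{gather}
\end{lemma}

\begin{proof}
Set $\mathcal E(\v)=\|\g-\v\|^2+\delta^2\|\nabla\v\|^2$. The definition of $J_\nu$ gives
\begin{equation}
\label{min}
\mathcal E(\v)=q_\nu(\g,\g)+\|\v-J_\nu\g\|^2+\delta^2\|\nabla(\v-J_\nu\g)\|^2,\qquad\forall\v\in\VV.
\end{equation}
In particular $q_\nu(\g,\g)=\mathcal E(J_\nu\g)$, which proves the first inequality in \eqref{q}.

\smallskip\noindent
\emph{Normal coordinates.} For a small $\rho_0>0$, the set $\{\rho<\rho_0\}$ is parametrized, up to a null set, by $y-s\n(y)$ with $y\in\partial\Omega$ and $0<s<L(y)$. Here $0<L\leq\rho_0$ almost everywhere, $\rho=s$ and $\nabla\rho=-\n(y)$. The Jacobian $j$ lies in $[1/2,2]$ and tends to $1$ uniformly as $s\to0$. Indeed, in the smooth case we take $L=\rho_0$. In a convex polygon or polyhedron we project each point on the nearest face, and $j=1$.

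For $w\in H^1(\Omega)$ let $w^*(y)=\sup_{0<s<L(y)}|w(y-s\n)|$. Integrating along the normal segments and using (A), we find $\int_{\partial\Omega}(w^*)^2\leq c\|w\|\|w\|_{H^1}$. Since $\theta\leq\delta/\rho_0$ on $\{\rho\geq\rho_0\}$, it follows that
\begin{equation}
\label{layer}
\int_\Omega\theta|w|^2\leq c\delta\|w\|\|w\|_{H^1}.
\end{equation}
The substitution $s=\delta s'$ and dominated convergence give the second limit in \eqref{prof}. As $\g\cdot\n=0$ on $\partial\Omega$, Hardy's inequality on the normal segments shows that $\gamma=\g\cdot\nabla\rho/\rho$ belongs to $L^2(\Omega)$.

\smallskip\noindent
\emph{Upper bound.} The function $r=\nabla\cdot(\theta\g)=-\delta^{-1}\theta\,\g\cdot\nabla\rho$ has zero mean. By (C),
$$\v=(1-\theta)\g+\mathcal Rr\in\VV.$$
We have $|r|_{-1}\leq\|\theta\g\|$ and $\|r\|\leq\delta^{-1}\|\theta\g\|$, so that
$$\mathcal E(\v)\leq c\|\theta\g\|^2+c\delta^2\|\nabla\g\|^2.$$
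If $\delta\|\g\|_{H^1}\leq\|\g\|$, this and \eqref{layer} prove \eqref{q}. Otherwise we use $q_\nu(\g,\g)\leq\|\g\|^2$.

Next, $\theta^{-1/2}r=-(\rho/\delta)\e^{-\rho/2\delta}\gamma$ tends to zero in $L^2$ by dominated convergence. Hence $\|r\|\to0$ and, by \eqref{layer}, $|r|_{-1}=o(\delta^{1/2})$. It follows that, in $L^2$,
$$\g-\v=\theta\g+o(\delta^{1/2}),\qquad \delta\nabla\v=\theta\,\g\otimes\nabla\rho+O(\delta).$$
Therefore $\mathcal E(\v)=\delta\int_{\partial\Omega}|\g|^2+o(\delta)$.

\smallskip\noindent
\emph{Lower bound.} The field $\boldsymbol w=\g-J_\nu\g$ has the same trace as $\g$, and it tends to zero in $L^2$ by \eqref{q}. For $a>0$, integration along the segments of length $a$ gives
\begin{align*}
\big(\inf_{s<a}j\big)\int_{\{L>a\}}|\g|^2\,\d\sigma&\leq a^{-1}\|\boldsymbol w\|^2+2\|\boldsymbol w\|\|\nabla\g\|+2\|\boldsymbol w\|\|\nabla J_\nu\g\|\\
&\leq o(1)+\delta^{-1}q_\nu(\g,\g).
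\end{align*}
We let $\nu\to0$ and then $a\to0$. Together with the upper bound this proves \eqref{qlim} for $\h=\g$, and the general case follows by polarization. Finally, \eqref{min} now yields $\|\v-J_\nu\g\|^2=o(\delta)$, which completes the proof of \eqref{prof}.
\end{proof}

By density, \eqref{q} also shows that $J_\nu\g\to\g$ for every $\g\in\HH$.

Let $(\phi,\u)$ solve the CHHS system. The error made by inserting $\phi$ in the CHB equation is $\ell_\nu=N_0(\phi)-N_\nu(\phi)$, and
\begin{equation}
\label{elldef}
\l\ell_\nu,w\r=q_\nu\big(\u,P(w\nabla\phi)\big).
\end{equation}
The Cauchy-Schwarz inequality for $q_\nu$, \eqref{q} and \eqref{curl} give the key estimate
\begin{equation}
\label{ell}
|\l\ell_\nu,w\r|\leq c\delta\|\nabla\phi\|_{L^\infty}^2\big(|\phi|_2|\phi|_3\big)^{1/2}\big(|w|_0|w|_1\big)^{1/2},\qquad\forall w\in\H^1.
\end{equation}
The difference $z=\phi_\nu-\phi$ solves
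\begin{equation}
\label{diff}
\partial_tz+B^2z+B\big(f(\phi_\nu)-f(\phi)\big)+N_\nu(\phi_\nu)-N_\nu(\phi)=\ell_\nu.
\end{equation}

\section{Well-posedness for $\nu\geq0$}\label{S4}

\subsection{Continuous dependence and uniqueness}

\begin{lemma}\label{l:cd}
Let $(\phi_i,\u_i)$, $i=1,2$, be weak solutions with the same $\nu$, and let their norms in $L^\infty(0,T;\H^{d-1})\cap L^2(0,T;\H^3)$ be at most $K$. Then $z=\phi_1-\phi_2$ satisfies
$$\sup_{[0,T]}\|z\|_1^2+\int_0^T\big(|z|_3^2+\|\u_1-\u_2\|^2\big)\,\d t\leq C(K,T)\|z(0)\|_1^2.$$
\end{lemma}

\begin{proof}
Let $h=1+|\phi_1|_3+|\phi_2|_3\in L^2(0,T)$. By \eqref{agmon} and interpolation,
\begin{equation}
\label{h}
\|\phi_i\|_2^2+\|\nabla\phi_i\|_{L^\infty}^2\leq Ch.
\end{equation}
Thus $\partial_tz\in L^2(0,T;\H^{-1})+L^{4/3}(0,T;\H)$, while $Bz\in L^2(0,T;\H^1)\cap L^4(0,T;\H)$. So $Bz$ is an admissible test function, as one sees by projecting on finitely many $e_j$. Put
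$$Z=\sum_{i=1,2}\big(|\phi_i|_2\|\nabla z\|_{L^\infty}+|z|_2\|\nabla\phi_i\|_{L^\infty}\big).$$
Each term of $Z$ is at most $C(h|z|_1)^{1/2}|z|_3^{1/2}$, except those containing $\|\nabla z\|_{L^\infty}$ when $d=3$, which are at most $C(h|z|_1)^{1/4}|z|_3^{3/4}$. Hence $Z\leq\eps|z|_3+C_\eps h|z|_1$ for every $\eps>0$. We have $\|\u_1-\u_2\|\leq cZ$ and, by \eqref{tri} and \eqref{f},
$$|\l N_\nu(\phi_1)-N_\nu(\phi_2),Bz\r|\leq cZ^2,\qquad |f(\phi_1)-f(\phi_2)|_1\leq Ch\|z\|_1.$$
We arrive at $\ddt\|z\|_1^2+|z|_3^2\leq Ch^2\|z\|_1^2$, and Gronwall's lemma applies.
\end{proof}

\subsection{The integral equation}
Let $X_T$ be the Banach space of continuous functions $z:(0,T]\to\H^2\cap W^{1,\infty}$ with finite norm
$$\|z\|_{X_T}=\sup_{0<t\leq T}[z](t),\qquad [z](t)=\|z(t)\|_2+t^{1/8}\|\nabla z(t)\|_{L^\infty}.$$
The spectral theorem gives $|S(t)g|_{r'}\leq ct^{-(r'-r)/4}|g|_r$ for $r\leq r'$. Together with \eqref{agmon}, this yields
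\begin{equation}
\label{sg}
|S(t)g|_2+\|\nabla S(t)g\|_{L^\infty}\leq ct^{-(5-2r)/8}|g|_r,\qquad r\leq2,
\end{equation}
and $\|S(\cdot)g\|_{X_T}\leq c\|g\|_2$. We define $\I g(t)=\int_0^tS(t-s)g(s)\,\d s$ and
$$\G_\nu(z)=-\I\big(N_\nu(z)+Bf(z)\big),\qquad \LL_\nu(z_0)z=-\I\big(N_\nu'(z_0)z+B(f'(z_0)z)\big),$$
where $N_\nu'$ is the derivative of the cubic map $N_\nu$.

\begin{lemma}\label{l:G}
Let $z_0,z_1,z_2$ lie in the ball of radius $K$ of $X_T$, and let $z\in X_T$. Then
\begin{align}
\label{G1}
[\G_\nu(z_1)-\G_\nu(z_2)](t)&\leq C\int_0^tk(t,s)[z_1-z_2](s)\,\d s,\\
\label{G2}
[\LL_\nu(z_0)z](t)&\leq C\int_0^tk(t,s)[z](s)\,\d s.
\end{align}
Moreover, with $\omega=\|z_1-z_0\|_{X_T}+\|z_2-z_0\|_{X_T}$,
\begin{equation}
\label{G3}
\|\G_\nu(z_1)-\G_\nu(z_2)-\LL_\nu(z_0)(z_1-z_2)\|_{X_T}\leq C\omega^{1/4}\|z_1-z_2\|_{X_T}.
\end{equation}
The constant $C=C(K,T)$ is nondecreasing in $T$.
\end{lemma}

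\begin{proof}
By \eqref{tri} and \eqref{f}, at time $s$ we have
$$\|N_\nu(z_1)-N_\nu(z_2)\|\leq Cs^{-1/4}[z_1-z_2],\qquad |B(f(z_1)-f(z_2))|_{-1}\leq C[z_1-z_2].$$
So \eqref{G1} follows from \eqref{sg} with $r=0$ and $r=-1$. The proof of \eqref{G2} is the same.

In \eqref{G3}, the remainder of the cubic term is bounded in $\H$ by $Cs^{-1/4}\omega[z_1-z_2]$. The remainder $g=f(z_1)-f(z_2)-f'(z_0)(z_1-z_2)$ satisfies $\|g\|\leq C\omega[z_1-z_2]$ and $|g|_1\leq C[z_1-z_2]$. Thus
$$|Bg|_{-5/4}=|g|_{3/4}\leq C\omega^{1/4}[z_1-z_2].$$
We apply \eqref{sg} with $r=-5/4$, for which the kernel $(t-s)^{-15/16}$ is integrable.
\end{proof}

\subsection{Proof of Proposition \ref{p:wp}}
Uniqueness follows from Lemma~\ref{l:cd}. Let $\|\phi_0\|_2\leq K$. By \eqref{G1}, the map $z\mapsto S(\cdot)\phi_0+\G_\nu(z)$ is a contraction on a ball of $X_\tau$, where the radius and $\tau\in(0,1]$ depend only on $K$. For its fixed point $\phi$, \eqref{tri} and \eqref{f} give
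$$\|N_\nu(\phi(s))+Bf(\phi(s))\|\leq Cs^{-1/4}\in L^2(0,\tau).$$
Hence $\phi$ is a strong solution, by the linear theory for the self-adjoint operator $B^2$. In addition,
$$|\phi(t)|_3\leq|S(t)\phi_0|_3+C\int_0^t(t-s)^{-3/4}s^{-1/4}\,\d s\leq|S(t)\phi_0|_3+C.$$
The blow-up alternative follows, and Lemma~\ref{l:en} gives global existence in the stated cases.

If $d=2$ and $\phi_0\in\H^1$, we approximate $\phi_0$ by data in $\H^2$. By Lemmas~\ref{l:en} and~\ref{l:cd}, the corresponding solutions converge in $\C([0,T];\H^1)\cap L^2(0,T;\H^3)$. The limit is a weak solution satisfying \eqref{en}. \qed

\smallskip
Restarting this construction at time $\max\{0,t-\tau\}$, we see that every strong solution with $\sup_{[0,T]}\|\phi\|_2\leq K$ satisfies
\begin{equation}
\label{smooth}
\|\phi\|_{X_T}\leq C(K,T),\qquad |\phi(t)|_3\leq C(K,T)\,t^{-1/4}.
\end{equation}
If the datum lies in $\H^3$, the solution is bounded in $\H^3$. It then belongs to $\C([0,T];\H^3)$, since the nonlinear terms in \eqref{eq} are bounded in $\H$.

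\subsection{A higher order estimate}
The next lemma says that a solution which stays close in $\H^1$ to a bounded subset of $\H^2$ is itself bounded in $\H^2$.

\begin{lemma}\label{l:bar}
There is $\kappa=\kappa(\Omega,\eta,f)\in(0,1]$ with the following property. Let $\phi$ be a strong solution on $[0,T]$ with viscosity $\nu\in[0,1]$, and let $M\geq\max\{1,\|\phi(0)\|_2\}$. Suppose that for each $t$ there is $\chi(t)\in\H^2$ with
$$|\chi(t)|_2\leq M,\qquad |\phi(t)-\chi(t)|_1\leq\beta,\qquad\text{where}\quad \beta\min\{M,\nu^{-1/4}\}\leq\kappa.$$
Then $|\phi(t)|_2\leq2M$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $y=|\phi|_2$, and consider a time at which $2M\leq y\leq3M$ and $\phi\in\H^4$. Then
$$y^2=\l B\phi,B\chi\r+\l\nabla B\phi,\nabla(\phi-\chi)\r\leq\tfrac12y^2+\beta|\phi|_3,$$
so that $y^2\leq2\beta|\phi|_3$. As $|\phi|_3^2\leq y|\phi|_4$, we deduce
$$y|\phi|_3\leq2\beta|\phi|_4,\qquad y^3\leq4\beta^2|\phi|_4.$$
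Mass conservation gives $1+\|\phi\|_2^2\leq2y^2$. Therefore \eqref{N} and \eqref{f} imply
$$\|N_\nu(\phi)\|+\|Bf(\phi)\|\leq c\big(\min\{M\beta,\nu^{-1/2}\beta^2\}+\beta^2\big)|\phi|_4\leq c\kappa|\phi|_4.$$
If $c\kappa\leq1$, then \eqref{H2} gives $\ddt y^2\leq0$ at almost every such time. Since $y^2$ is absolutely continuous and $y(0)\leq M$, it follows that $y$ never exceeds $2M$.
\end{proof}

\section{The limit $\nu\to0$}\label{S5}

\subsection{Proof of Theorem \ref{t:rate}}
We first assume that both solutions are bounded in $\H^2$.

\begin{proposition}\label{p:cmp}
Let $\phi_\nu$ and $\phi$ be strong solutions on $[0,T']$, where $T'\leq T$, with $\H^2$-norms at most $K$. Then, with $C=C(K,T)$,
\begin{align*}
\|\phi_\nu-\phi\|_{X_{T'}}&\leq C\big(\|\phi_0^\nu-\phi_0\|_2+\nu^{1/2}\big),\\
\|\u_\nu-\u\|_{L^2(0,T';\HH)}&\leq C\big(\|\phi_0^\nu-\phi_0\|_2+\nu^{1/4}\big).
\end{align*}
\end{proposition}

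\begin{proof}
By \eqref{diff}, the difference $z=\phi_\nu-\phi$ satisfies
\begin{equation}
\label{mild}
z=S(\cdot)z(0)+\G_\nu(\phi_\nu)-\G_\nu(\phi)+\I\ell_\nu.
\end{equation}
From \eqref{ell} and \eqref{smooth} we get $|\l\ell_\nu(s),w\r|\leq C\delta s^{-3/8}(|w|_0|w|_1)^{1/2}$. We take $w=B^{r/2}S(t-s)w_0$ with $\|w_0\|=1$ and obtain, by duality,
\begin{equation}
\label{Sell}
|S(t-s)\ell_\nu(s)|_r\leq C\delta s^{-3/8}(t-s)^{-(2r+1)/8},\qquad r=2,3.
\end{equation}
In view of \eqref{agmon},
$$[\I\ell_\nu](t)\leq C\delta\int_0^ts^{-3/8}\Big((t-s)^{-5/8}+t^{1/8}(t-s)^{-3/4}\Big)\,\d s\leq C\delta,$$
because the last integral does not depend on $t$. The first claim now follows from \eqref{mild}, \eqref{G1} and Lemma~\ref{l:gr}.

For the velocity we use $\u_\nu-J_\nu\u=J_\nu(U(\phi_\nu)-U(\phi))$, together with \eqref{q}, \eqref{curl} and \eqref{smooth}. They give
\begin{equation}
\label{vel}
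\begin{aligned}
\|\u_\nu-J_\nu\u\|&\leq Ct^{-1/8}\|z\|_{X_{T'}},\\
\|J_\nu\u-\u\|^2&\leq c\delta\|\u\|\|\u\|_{H^1}\leq C\delta t^{-1/2}.
\end{aligned}
\end{equation}
An integration in time proves the second claim.
\end{proof}

Let $\tilde\phi_\nu$ be the solution with viscosity $\nu$ and datum $\phi_0$. On any interval where $\phi$, $\tilde\phi_\nu$ and $\phi_\nu$ are bounded in $\H^2$, Proposition~\ref{p:cmp} gives \eqref{rate} with $k=2$. On such an interval we also obtain \eqref{rate} with $k=1$ and \eqref{rateu}, by applying Proposition~\ref{p:cmp} to $\tilde\phi_\nu-\phi$ and Lemma~\ref{l:cd} to $\phi_\nu-\tilde\phi_\nu$. If $d=2$, the required bounds on $[0,T]$ are those of Lemma~\ref{l:en}.

Let $d=3$. We may assume $R\geq1$. As long as $\|\tilde\phi_\nu\|_2\leq2R$, we have $\|\tilde\phi_\nu-\phi\|_2\leq C\eps\leq R/2$, provided that $\eps$ is small. By continuity, $\|\tilde\phi_\nu\|_2\leq2R$ on $[0,T]$. Next, as long as $\|\phi_\nu\|_2\leq4R$, estimate \eqref{rate} with $k=1$ gives $|\phi_\nu-\phi|_1\leq C\eps$. If $C\eps R\leq\kappa$, Lemma~\ref{l:bar} with $\chi=\phi$ and $M=R$ yields $|\phi_\nu|_2\leq2R$, whence $\|\phi_\nu\|_2\leq3R$. By continuity and the blow-up alternative, this bound holds on all of $[0,T]$. \qed

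\subsection{Proof of Theorem \ref{t:exp}}\label{SS:exp}
Define $\ell(t)\in\H^{-1}$ by
$$\l\ell,w\r=\int_{\partial\Omega}\u\cdot P(w\nabla\phi)\,\d\sigma.$$
By \eqref{elldef} and \eqref{qlim}, $\delta^{-1}\ell_\nu(t)\to\ell(t)$ weakly in $\H^{-1}$ for each $t>0$. So $\ell$ satisfies \eqref{Sell} without the factor $\delta$, and $\I\ell\in X_T$. Since $f'(\phi)\psi\nabla\phi+f(\phi)\nabla\psi$ is a gradient, the mild form of \eqref{lin} is
\begin{equation}
\label{psi}
\psi=\LL_0(\phi)\psi+\I\ell.
\end{equation}
By \eqref{G2} and \eqref{weight}, $\LL_0(\phi)$ is a contraction for the norm $\sup\e^{-\lambda t}[z](t)$ when $\lambda$ is large. Hence \eqref{psi} has a unique solution $\psi\in X_T$.

\smallskip\noindent
\emph{Proof of} (i). The functions $\psi_\nu=\delta^{-1}(\phi_\nu-\phi)$ are bounded in $X_T$ for small $\nu$. By \eqref{mild} and \eqref{G3},
$$\psi_\nu-\psi=\LL_\nu(\phi)(\psi_\nu-\psi)+\big(\LL_\nu(\phi)-\LL_0(\phi)\big)\psi+\I(\delta^{-1}\ell_\nu-\ell)+O(\delta^{1/4})$$
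in $X_T$. Fix $t>0$. The second term on the right tends to zero in the norm $[\,\cdot\,](t)$, by the strong convergence of $J_\nu$ and dominated convergence. So does the third, because $S(t-s):\H^{-1}\to\H^3$ is compact and \eqref{Sell} provides an integrable majorant. Take any sequence $\nu_n\to0$ and put $a(t)=\limsup_n[\psi_{\nu_n}-\psi](t)$. By \eqref{G2} and Fatou's lemma,
$$a(t)\leq C\int_0^tk(t,s)a(s)\,\d s,$$
so $a=0$ by Lemma~\ref{l:gr}.

\smallskip\noindent
\emph{Proof of} (ii). By \eqref{vel}, $\u_\nu-J_\nu\u=O(\delta)$ in $L^2(0,T;\HH)$. It remains to apply \eqref{prof} to $\u(t)$ and to integrate in time. The majorant $Ct^{-1/2}$ comes from \eqref{vel} and \eqref{layer}.

\smallskip\noindent
\emph{Proof of} (iii). If $\Gamma_T=0$, then $\ell=0$ and so $\psi=0$. Conversely, if $\psi=0$ then $\I\ell=0$. Testing with each $e_j$ shows that $\ell(t)=0$ for almost every $t$. Since
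$$\l\ell,B\phi\r=\eta\int_{\partial\Omega}|\u|^2\,\d\sigma,$$
we get $\Gamma_T=0$.

By Theorem~\ref{t:rate} with $\nu=0$, the set $\{T^*>T\}$ is open, and on it $\u\in L^2(0,T;\HH)$ depends continuously on $\phi_0$. Also $\|\u(t)\|_{H^1}\leq Ct^{-3/8}$, locally uniformly in $\phi_0$. Hence $\Gamma_T$ is continuous by (A), and $\{\Gamma_T>0\}$ is open.

If $\phi_0\in\H^3$, then $\u\in\C([0,T];H^1)$ by \eqref{curl}. So $\Gamma_T(\phi_0)>0$ whenever $U(\phi_0)$ has nonzero trace. It therefore suffices to show that such $\phi_0$ are dense in $\H^3$.

Choose $z\in\C_c^\infty(\Omega)$ with $\int_\Omega\partial_1z\,\partial_2z\neq0$. We claim that $U(z)$ has nonzero trace. Otherwise the curl-free field $\h=Bz\nabla z-\eta U(z)$ lies in $H^1_0(\Omega)^d$, and integrations by parts give
\begin{align*}
0=\frac12\int_\Omega(x_2^2-x_1^2)(\partial_1h_2-\partial_2h_1)&=\l\h,\nabla(x_1x_2)\r\\
&=\l Bz\nabla z,\nabla(x_1x_2)\r=2\int_\Omega\partial_1z\,\partial_2z,
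\end{align*}
a contradiction. Thus, for any $\phi_0\in\H^3$, the trace of $U(\phi_0+sz)$ is a quadratic polynomial in $s$ with nonzero leading coefficient. It vanishes for at most two values of $s$, and density follows. \qed

\section{Finite energy data in dimension two}\label{S6}

\begin{proof}[Proof of Theorem \ref{t:2d}]
Let $z=\phi_\nu-\phi$ and $h=1+|\phi_\nu|_3+|\phi|_3$. By \eqref{en}, $\int_0^Th^2\leq C$, and \eqref{h} holds for both solutions. We test \eqref{diff} by $z$. Note that
$$N_\nu(\phi_\nu)-N_\nu(\phi)=\u_\nu\cdot\nabla z+\eta^{-1}J_\nu P(Bz\nabla\phi_\nu+B\phi\nabla z)\cdot\nabla\phi,$$
and that the first term on the right is orthogonal to $z$. Ladyzhenskaya's inequality gives $\|B\phi\|_{L^4}\leq Ch^{3/4}$ and $\|\nabla z\|_{L^4}\leq c\|z\|^{1/4}|z|_2^{3/4}$. Using also \eqref{f} and \eqref{ell}, we find
\begin{align*}
|\l N_\nu(\phi_\nu)-N_\nu(\phi),z\r|&\leq Ch\|z\||z|_2+C(h\|z\|)^{5/4}|z|_2^{3/4},\\
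|\l f(\phi_\nu)-f(\phi),Bz\r|&\leq Ch\|z\||z|_2,\\
|\l\ell_\nu,z\r|&\leq C(\delta h)(h\|z\|)^{3/4}|z|_2^{1/4}.
\end{align*}
By Young's inequality,
$$\ddt\|z\|^2+|z|_2^2\leq Ch^2\big(\|z\|^2+\delta^2\big),$$
and Gronwall's lemma proves \eqref{rate0}.

By \eqref{rate0}, \eqref{en} and Chebyshev's inequality, there is $s\in(0,\tau)$ such that
$$\|z(s)\|_2\leq C\tau^{-1/2}\big(\|z(0)\|+\nu^{1/2}\big),\qquad \|\phi_\nu(s)\|_2+\|\phi(s)\|_2\leq C\tau^{-1/2}.$$
By uniqueness both solutions are strong after time $s$, and Theorem~\ref{t:rate} gives \eqref{ratetau}.

For the last assertion we approximate $\phi_0$ in $\H^1$ by data in $\H^2$. Theorem~\ref{t:rate} applies to these data, and Lemma~\ref{l:cd} controls the approximation error uniformly in $\nu$.
\end{proof}

\section{The range of validity in dimension three}\label{S7}

\begin{proof}[Proof of Theorem \ref{t:3d}]
Let $c_*=\kappa/5$, with $\kappa$ as in Lemma~\ref{l:bar}. Suppose by contradiction that $T^*<\infty$ and that, for some $\nu_0\in(0,1]$,
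$$|\phi_\nu(t)-\phi(t)|_1\leq c_*\nu^{1/4},\qquad\forall t<T^*,\quad\forall\nu\in(0,\nu_0].$$
The CHB solution $\phi_{\nu_0}$ is global and strong, so $M_0=\max\{1,\sup_{[0,T^*]}\|\phi_{\nu_0}\|_2\}$ is finite. Put $\nu_j=4^{-4j}\nu_0$. On $[0,T^*)$ we have
$$|\phi_{\nu_{j+1}}-\phi_{\nu_j}|_1\leq c_*\big(\nu_j^{1/4}+\nu_{j+1}^{1/4}\big)=\kappa\nu_{j+1}^{1/4}.$$
We apply Lemma~\ref{l:bar} to $\phi_{\nu_{j+1}}$ with $\chi=\phi_{\nu_j}$. By induction,
$$|\phi_{\nu_j}(t)|_2\leq M_j:=2^jM_0,\qquad\forall t<T^*.$$
Now $c_*\nu_j^{1/4}M_j=2^{-j}c_*\nu_0^{1/4}M_0$ is smaller than $\kappa$ for some $j$. For this $j$, Lemma~\ref{l:bar} applies to the CHHS solution $\phi$ with $\chi=\phi_{\nu_j}$. It gives $|\phi|_2\leq2M_j$ on $[0,T^*)$, which contradicts the blow-up alternative. This proves the first assertion.

Theorem~\ref{t:rate} shows that (a) implies (b), and (b) clearly implies (c). Assume (c), and suppose that $T^*\leq T$. By Theorem~\ref{t:rate}, the limit of $\phi_\nu$ equals $\phi$ on $[0,T^*)$. This contradicts the first assertion, so (a) holds.
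\end{proof}

\section{Large times}\label{S8}

\subsection{Proof of Theorem \ref{t:long} (i)}
We combine the finite-time estimate with a contraction property near the equilibrium, as is done in long-time error analysis (cf.\ \cite{HR}).

Let $\phi^\star$ be the limit of $\phi$. Then $\phi^\star\in\H^4$ and $U(\phi^\star)=0$, so $\phi^\star$ is a stationary solution for every $\nu$. Given $\zeta_0\in\H^2$ of zero mean, let $\zeta$ solve $\zeta=S(\cdot)\zeta_0+\LL_0(\phi^\star)\zeta$. On bounded time intervals $\zeta$ belongs to $L^2(\H^3)\cap H^1(\H^{-1})$. With $\xi=B\zeta+f'(\phi^\star)\zeta$, it satisfies
$$\partial_t\zeta+B\xi+\eta^{-1}P(\xi\nabla\phi^\star)\cdot\nabla\phi^\star=0.$$
Testing by $\xi$ gives $\frac12\ddt\l\xi,\zeta\r+|\xi|_1^2\leq0$. By \eqref{stable}, $\alpha|\zeta|_1^2\leq\l\xi,\zeta\r\leq c|\xi|_1|\zeta|_1$. Hence $|\zeta|_2\leq|\xi|_0+C\|\zeta\|\leq C|\xi|_1$, and
$$\int_0^\infty|\zeta|_2^2\,\d t\leq C|\zeta_0|_2^2.$$

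We now use Datko's argument \cite{Da}. By \eqref{G2} and Lemma~\ref{l:gr}, $|\zeta(t)|_2\leq C|\zeta(s)|_2$ for $s\leq t\leq s+1$. Averaging in $s$ shows that $\sup_t|\zeta(t)|_2\leq C|\zeta_0|_2$. As the equation is autonomous, $|\zeta(t)|_2\leq C|\zeta(s)|_2$ for all $s\leq t$. A second averaging gives $t|\zeta(t)|_2^2\leq C|\zeta_0|_2^2$. We fix $T_0$, independent of $\zeta_0$, such that $|\zeta(T_0)|_2\leq\frac14|\zeta_0|_2$.

Let $\Sigma_\nu(t)$ denote the solution map, and let
$$D=\{a\in\H^2:\l a\r=\l\phi^\star\r,\ |a-\phi^\star|_2\leq r\}.$$
For small $r$ and $\nu$, Theorem~\ref{t:rate} shows that the solutions starting in $D$ are uniformly bounded in $\H^2$ on $[0,T_0]$. By Proposition~\ref{p:cmp},
\begin{equation}
\label{step}
\|\Sigma_\nu(\cdot)a-\Sigma_0(\cdot)b\|_{X_{T_0}}\leq C\big(|a-b|_2+\nu^{1/2}\big),\qquad\forall a,b\in D.
\end{equation}
Take $\zeta_0=a-b$. Then \eqref{step}, \eqref{G3}, \eqref{G2} and Lemma~\ref{l:gr} give
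$$\|\Sigma_0(\cdot)a-\Sigma_0(\cdot)b-\zeta\|_{X_{T_0}}\leq Cr^{1/4}|a-b|_2.$$
We fix $r$ with $Cr^{1/4}\leq\frac14$. Using \eqref{step} once more, with equal data, we obtain
\begin{equation}
\label{contr}
|\Sigma_\nu(T_0)a-\Sigma_0(T_0)b|_2\leq\tfrac12|a-b|_2+C\nu^{1/2},\qquad\forall a,b\in D.
\end{equation}
The choice $b=\phi^\star$ shows that $\Sigma_\nu(T_0)D\subset D$ for small $\nu\geq0$.

Pick $t_0$ with $|\phi(t_0)-\phi^\star|_2\leq r/2$. Theorem~\ref{t:rate} gives the claim on $[0,t_0]$, and it shows that $\phi_\nu(t_0)\in D$. Iterating \eqref{contr} gives the claim at the times $t_0+nT_0$, with a constant independent of $n$. Estimate \eqref{step} covers the intermediate times. \qed

\subsection{Proof of Theorem \ref{t:long} (ii)}
In a square, the CHHS system preserves a periodic pattern which the no-slip condition destroys. We show that this excites an unstable mode. All constants below are independent of $\eps$.

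Since $f'(m)=-3/2$, the function $v=\phi_\nu-m$ has zero mean and solves
$$\partial_tv+\Lambda v=-H_\nu(v),\qquad \Lambda=B^2-\tfrac32B,\qquad H_\nu(v)=N_\nu(v)+B(12mv^2+4v^3).$$
For $v_1,v_2$ of zero mean in the unit ball of $\H^3$,
\begin{equation}
\label{Hnu}
\|H_\nu(v_1)-H_\nu(v_2)\|\leq c\big(|v_1|_3+|v_2|_3\big)|v_1-v_2|_3.
\end{equation}
Among functions of zero mean, $\Lambda=-\frac12$ on the span of $\cos x_1$ and $\cos x_2$. On the orthogonal complement, whose projection we call $\Pi$, we have $\Lambda\geq\frac14B^2\geq\frac18B^2+\frac12$. Therefore $\e^{-t\Lambda}\Pi$ obeys the smoothing estimates of $S(t)$ with an extra factor $\e^{-t/2}$. We write $\|v\|_*=\sup_{t\geq0}|v(t)|_3$.

\smallskip\noindent
\emph{The CHHS solution.} Let $Y$ be the closed span in $\H$ of the functions $\cos3ix_1\cos2jx_2$ with $(i,j)\neq(0,0)$. It lies in the range of $\Pi$. After reflection across the sides of the square, $P$ becomes the periodic Leray projection, which commutes with translations. Hence $H_0$ maps $Y\cap\H^3$ into $Y$. Put
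$$\varphi(t)=\e^{-t\Lambda}(\cos3x_1+\cos2x_2)=a(t)\cos3x_1+b(t)\cos2x_2,$$
where $a$ and $b$ are positive decaying exponentials. By \eqref{Hnu} and the contraction principle among bounded continuous functions with values in $Y\cap\H^3$, the CHHS solution is $\phi=m+v$ with
$$v(t)\in Y,\qquad \|v-\eps\varphi\|_*\leq c\eps^2.$$

\smallskip\noindent
\emph{A necessary condition for closeness.} Suppose that $\sup_t\|\phi_\nu-\phi\|\leq\eps$ along a sequence $\nu\to0$. Then $v_\nu=\phi_\nu-m$ satisfies $|v_\nu-\Pi v_\nu|_3\leq\eps$. As long as $|v_\nu|_3\leq1$, Duhamel's formula for $\Pi v_\nu$ gives
$$|v_\nu(t)|_3\leq c\eps+c\sup_{s\leq t}|v_\nu(s)|_3^2.$$
By continuity, $\|v_\nu\|_*\leq c\eps$ if $\eps$ is small. The difference $z=v_\nu-v$ is thus a bounded solution of
$$\partial_tz+\Lambda z=g:=\ell_\nu-\big(H_\nu(v_\nu)-H_\nu(v)\big),\qquad z(0)=0.$$
Boundedness forces
\begin{equation}
\label{unst}
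\l z(t),\cos x_i\r=-\int_t^\infty\e^{(t-s)/2}\l g(s),\cos x_i\r\,\d s,\qquad i=1,2.
\end{equation}
By \eqref{ell}, $|\l\ell_\nu,w\r|\leq c\delta\eps^3(|w|_0|w|_1)^{1/2}$. As in \eqref{Sell}, this implies
$$|\e^{-t\Lambda}\Pi\ell_\nu(s)|_3\leq c\delta\eps^3t^{-7/8}\e^{-t/2}.$$
Combining \eqref{unst}, \eqref{Hnu} and Duhamel's formula for $\Pi z$, we get $\|z\|_*\leq c\delta\eps^3+c\eps\|z\|_*$. Hence $\|z\|_*\leq c\delta\eps^3$. Now \eqref{unst} at $t=0$ and \eqref{Hnu} yield
$$\Big|\int_0^\infty\e^{-s/2}\l\ell_\nu(s),\cos x_1\r\,\d s\Big|\leq c\delta\eps^4.$$
We divide by $\delta$ and let $\nu\to0$, using \eqref{elldef} and \eqref{qlim}. Then we replace $v$ by $\eps\varphi$, which costs $O(\eps^4)$ by \eqref{curl} and (A). The result is $|\mathcal M|\leq c\eps$, where
$$\mathcal M=\int_0^\infty\e^{-s/2}\int_{\partial\Omega}U(\varphi)\cdot P(\cos x_1\nabla\varphi)\,\d\sigma\,\d s.$$

\smallskip\noindent
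\emph{Computation of $\mathcal M$.} For $k\geq1$,
$$\p_k:=P(\cos kx_1\nabla\cos2x_2)=\frac{2k}{k^2+4}\big(2\sin kx_1\cos2x_2,\ -k\cos kx_1\sin2x_2\big).$$
Hence $\eta U(\varphi)=(9-4)ab\,\p_3$ and $P(\cos x_1\nabla\varphi)=b\,\p_1$. The horizontal sides do not contribute to $\int_{\partial\Omega}\p_3\cdot\p_1$, and each vertical side contributes $18\pi/65$. Therefore
$$\mathcal M=\frac{36\pi}{13\eta}\int_0^\infty\e^{-s/2}a(s)b(s)^2\,\d s>0.$$
This number does not depend on $\eps$, so $|\mathcal M|\leq c\eps$ fails for small $\eps$. The contradiction proves the claim. \qed

\end{document}
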